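\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ph}{\varphi}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{Two Interacting Vortex Pairs Are Chaotic\\ at All but Finitely Many Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two pairs of point vortices in the plane, with circulations $\pm1$ and nonzero impulse. Chaotic motion of this system has long been observed numerically. We prove that the reduced flow has a compact invariant set of positive topological entropy on every energy level below the threshold for leapfrogging, and on all but at most finitely many of the remaining levels. In particular, chaos persists at all sufficiently high energies. The proof rewrites the equations as the motion of a rod whose midpoint slides along the rod's own direction. This gives an exact rotation law and a hyperbolicity criterion that does not depend on the energy. From these we construct hyperbolic periodic orbits and heteroclinic cycles between them. No step is computer-assisted.
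\end{abstract}

\section{Introduction}

Two vortex pairs with a common axis leapfrog when the ratio $\alpha$ of their widths at passage exceeds $3-2\sqrt2$, as Love showed~\cite{Love}. Acheson~\cite{Acheson} found numerically that this motion can be unstable, and Toph\o j and Aref~\cite{TA13} located the transition at $\alpha=(3-\sqrt5)/2$. Behring and Goodman confirmed this value and then derived it exactly~\cite{BG,GB}.

Much less is known away from the leapfrogging orbit. Whitchurch, Kevrekidis and Koukouloyannis~\cite{WKK} explored the phase space numerically. Their parameter is the energy $h$, normalized so that leapfrogging exists exactly for $h>0$. They followed pitchfork and period-doubling bifurcations toward a chaotic region. They also found that this region thins out for $h>1$, until only regular motion is seen. Chaotic scattering was studied numerically by Eckhardt and Aref~\cite{EA} for pairs of slightly different strengths, and by Price~\cite{Price} and Toph\o j and Aref~\cite{TA08} for equal pairs. The classical analytical results on chaos for four vortices~\cite{Ziglin,KC,CMNO} concern restricted problems or very unequal circulations. We know of no published proof of chaos for two equal pairs at any energy.

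Our aim is to give such a proof over the whole energy range. Call an energy $h$ \emph{chaotic} if the flow, reduced by translations, has a compact collision-free invariant set of positive topological entropy at that energy.

\begin{theorem}
Consider four point vortices with circulations $1,1,-1,-1$ and nonzero impulse, with the energy normalized as in~\cite{WKK}.
\begin{enumerate}
\item[(i)] Every $h<0$ is chaotic.
\item[(ii)] Every $h\ge0$ is chaotic, with at most finitely many exceptions.
\end{enumerate}
\end{theorem}

By Katok's theorem and its version for flows~\cite{Katok,LY}, each chaotic level contains a horseshoe. The number of periodic orbits on it therefore grows at least exponentially with the period. The assumption on the impulse is necessary, because the problem with zero impulse is integrable~\cite{Eckhardt}.

The general tools we use are known. They are quadratic forms for hyperbolicity~\cite{Lewowicz,Wojtkowski}, isolating blocks and Wa\.zewski's principle~\cite{Conley}, topological crossings~\cite{BW}, and Melnikov's method~\cite{Melnikov}. Analyticity was used to extend a perturbative splitting to all but finitely many parameters by Xia~\cite{Xia}, in the restricted three-body problem. What allows us to apply these tools far from any integrable limit is a set of exact identities, namely \eqref{rot}, \eqref{G} and \eqref{K} below.

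In Section~\ref{system} we derive the rod equations. Section~\ref{tools} gives the criteria for hyperbolicity and chaos, and Section~\ref{low} proves (i). Sections~\ref{block}--\ref{split} prove (ii). Section~\ref{concl} lists what remains open.

\section{The System of Two Vortex Pairs}\label{system}

We use the reduction of~\cite{EA,TA13,WKK}. Let $z^\pm_1,z^\pm_2$ be the positions of the vortices of circulation $\pm1$. After a rotation and a scaling, $z_1^++z_2^+-z_1^--z_2^-=2$. Define $a,b$ by $z_1^+-z_2^-=1+a$ and $z_1^+-z_1^-=1+b$, and put
\[
f(z)=\frac1{1-z^2},\qquad u=f(a),\qquad v=f(b),\qquad L=\log(u-v).
\]
Up to a constant factor in time, the equations of motion are
\begin{equation}\label{ab}
\dot a=i\,\overline{\partial_bL},\qquad \dot b=i\,\overline{\partial_aL}.
\end{equation}
The variables of~\cite{WKK} are $\zeta_+=ia$ and $\zeta_-=ib$. The level of energy $h$ is the three-manifold
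\[
M_E=\{(a,b):\ a,b\ne\pm1,\ |u-v|=E\},\qquad E=e^{-2h}.
\]
The maps $\cR_a(a,b)=(-a,b)$, $\cR_b(a,b)=(a,-b)$ and $\cC(a,b)=(\bar a,\bar b)$ are symmetries that reverse time. The symmetry $\cS(a,b)=(b,a)$ preserves time.

We regard $u$ and $v$ as the ends of a rod, and write $u-v=Ee^{i\theta}$ and $m=(u+v)/E$. Where $ab\neq0$, put $W=4au^2\,\overline{bv^2}$ and $\psi=\arg W$. Since $du/da=2au^2$, equations \eqref{ab} give $\dot u=-iWe^{i\theta}/E$ and $\dot v=i\overline We^{i\theta}/E$. Let a prime denote the derivative in the time $\tau$ defined by $d\tau=2|W|E^{-2}dt$. Then
\begin{equation}\label{rod}
m'=e^{i\theta}\sin\psi,\qquad \theta'=-\cos\psi .
\end{equation}

Next we pass to the frame in which $u$ and $v$ sit at $1$ and $-1$. With $\ell=2/E$, the points $c=0,1$ of the $u$-plane have positions $s_c=x_c+iy_c=(\ell c-m)e^{-i\theta}$ in this frame. Thus
\begin{equation}\label{s}
s_c'=-\sin\psi+is_c\cos\psi,\qquad s_1=s_0+\ell e^{-i\theta}.
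\end{equation}
In particular $y_c'=x_c\cos\psi$. The maps $\cC$ and $\cS$ send $(s_c,\theta)$ to $(\bar s_c,-\theta)$ and $(-s_c,\theta+\pi)$ respectively. Define
\[
e^{\sigma_c+i\ph_c}=\frac{u-c}{v-c}=\frac{s_c-1}{s_c+1}.
\]
So $\ph_c$ is the angle subtended by $[-1,1]$ at $s_c$, and $\sigma_c$ has the sign of $-x_c$. Because $a^2=(u-1)/u$, we can choose the branches so that $w=\frac12(\sigma_1-\sigma_0)+\frac i2(\ph_1-\ph_0)$ is a logarithm of $a/b$. Then $\psi=2\ph_0+\Im w$, and \eqref{s} yields
\begin{equation}\label{bip}
\psi=\frac{3\ph_0+\ph_1}2,\qquad
\sigma_c'=\sin\psi-\cosh\sigma_c\sin(\psi-\ph_c),\qquad
\ph_c'=-\sinh\sigma_c\cos(\psi-\ph_c).
\end{equation}
It also yields $(\log|1-s_c^2|)'=\sinh\sigma_c\sin(\psi-\ph_c)$.

We record two consequences. Subtracting the equations for $c=0$ and $c=1$ gives $w'=-i\sinh w\,\cos\big(\ph_0+\frac i2(\sigma_0+\sigma_1)\big)$. The ratio
\[
Z=\tanh\frac w2=\frac{a-b}{a+b}=\frac{z_1^--z_2^-}{z_1^+-z_2^+}
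\]
is finite and nonzero on $M_E$, and $Z'/Z=w'/\sinh w$. Hence
\begin{equation}\label{rot}
(\arg Z)'=-\cos\ph_0\,\cosh\frac{\sigma_0+\sigma_1}2 .
\end{equation}
This is positive exactly when $|s_0|<1$.

Second, let
\[
G=(1+\cos\ph_0)(\cosh\sigma_0-\cos\ph_0)=\frac{2(1+\cos\ph_0)}{|1-s_0^2|}.
\]
By \eqref{bip}, $G'$ equals $2\cos\frac{\ph_0}2\sinh\sigma_0$ times
$\cos\frac{\ph_0}2\sin\psi-\sin\frac{3\ph_0}2\cos\frac{\ph_0+\ph_1}2-\cosh\sigma_0\sin\frac{\ph_1}2$.
The first two terms add up to $\cos\ph_0\sin\frac{\ph_1}2$, so
\begin{equation}\label{G}
G'=-2\sinh\sigma_0\,(\cosh\sigma_0-\cos\ph_0)\cos\frac{\ph_0}2\,\sin\frac{\ph_1}2 .
\end{equation}

Where $s_0,s_1\notin[-1,1]$, we may take the principal values of $\ph_0$ and $\ph_1$. We then have a closed analytic system for $(s_0,\theta)$, each point of which represents two points $\pm(a,b)$ of $M_E$. Since
\begin{equation}\label{small}
\ph_1=\arg\frac{2+E(s_0-1)e^{i\theta}}{2+E(s_0+1)e^{i\theta}}=-E\sin\theta+O(E^2),
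\end{equation}
this system extends analytically to $E=0$, with $\sigma_1=\ph_1=0$. Positivity of the entropy on a compact invariant set is not affected by the double cover or by the change of time.

\section{Analytical Investigation}

\subsection{Criteria for hyperbolicity and chaos}\label{tools}

\begin{lemma}\label{hyp}
Every compact invariant set on which $ab\ne0$, $|s_0-1|\le2$ and $|s_0+1|\le2$ is hyperbolic. This also holds for the system with $E=0$.
\end{lemma}

\begin{proof}
Write a variation of a solution of \eqref{rod} as $\delta m=(r+ip)e^{i\theta}$, $\delta\theta$. Put
\[
q=r\cos\psi+\delta\theta\sin\psi,\qquad k=r\sin\psi-\delta\theta\cos\psi .
\]
Then $(p,q)$ are coordinates modulo the flow direction. The variational equations are $r'=(\delta\psi-p)\cos\psi$, $p'=q$ and $\delta\theta'=\delta\psi\sin\psi$. Hence $q'=\delta\psi-p\cos^2\psi-k\psi'$.

We have $\delta s_c=ks_c'+q(-\cos\psi-is_c\sin\psi)-ip$. The vector multiplying $q$ is \eqref{s} with $\psi$ replaced by $\psi+\pi/2$. Also $d(\sigma_c+i\ph_c)/ds_c=\cosh(\sigma_c+i\ph_c)-1$. With $k_0=\frac32$ and $k_1=\frac12$, we get
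\[
q'=(N-\cos^2\psi)p+Yq,\qquad
N=2-\sum_ck_c\cosh\sigma_c\cos\ph_c,\qquad
Y=\sum_ck_c\sinh\sigma_c\sin(\psi-\ph_c).
\]
The weight $\mu=\prod_c|1-s_c^2|^{-k_c}$ satisfies $\mu'=-Y\mu$. (At $E=0$ we omit the factor $c=1$.) Set $\lambda=-\tanh\sigma_1\sin\psi$ and $z=q+\lambda p$. Then
\[
(\mu pz)'=\mu(z^2+Kp^2),\qquad K=N-\cos^2\psi+\lambda'-\lambda Y-\lambda^2 .
\]
By \eqref{bip}, $\psi'\cos\psi-Y\sin\psi=-\sum k_c\sinh\sigma_c\cos\ph_c$. Inserting this and the equation for $\sigma_1'$, we find
\[
K=1-\frac{3\cosh(\sigma_0-\sigma_1)\cos\ph_0+\cos\ph_1-2\sin\psi\sin(\psi-\ph_1)}{2\cosh\sigma_1}.
\]
Since $2\psi-\ph_1=3\ph_0$, this reduces to
\begin{equation}\label{K}
K=1-\frac{3\cosh(\sigma_0-\sigma_1)\cos\ph_0+\cos3\ph_0}{2\cosh\sigma_1}.
\end{equation}

If $\cos\ph_0\le0$, then $K\ge\frac12$. Otherwise, let $d_2\le d_1\le2$ be the distances from $s_0$ to $\pm1$. The law of cosines gives
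\[
e^{|\sigma_0|}\cos\ph_0=\frac{d_1^2+d_2^2-4}{2d_2^2}\le\frac12 .
\]
In particular $\cos3\ph_0<0$. As $\cosh(\sigma_0-\sigma_1)\le e^{|\sigma_0|}\cosh\sigma_1$, we obtain $K\ge\frac14$.

Thus $\mu pz$ is a nondegenerate indefinite quadratic form on the normal bundle of the flow, and its derivative is positive definite. On a compact invariant set without equilibria this implies hyperbolicity~\cite{Lewowicz,Wojtkowski}.
\end{proof}

We say that two invariant surfaces \emph{cross} if, in some local section, the trace of one passes from one side of the trace of the other to the opposite side. We use the criterion of Burns and Weiss~\cite{BW}, applied to the return maps along a cycle:

\medskip\noindent
(BW) \emph{Let $\gamma_1,\dots,\gamma_n=\gamma_0$, $n\ge1$, be hyperbolic periodic orbits of saddle type. If $W^u(\gamma_{j-1})$ crosses $W^s(\gamma_j)$ for every $j$, then there is a compact invariant set of positive entropy near the cycle.}
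\medskip

Reversibility will supply the crossings, through the following observation.

\begin{lemma}\label{mirror}
Let $\Gamma$ be a regular analytic curve in the $(X,Y)$-plane that crosses the axis $Y=0$ at the origin. Either $\Gamma$ crosses its mirror image in this axis, or it coincides with that image near the origin. In the second case $\Gamma$ is transverse to the axis.
\end{lemma}

\begin{proof}
If $\Gamma$ is tangent to the axis, the two curves are $Y=\pm g(X)$. They cross because $g$ changes sign. Otherwise they are $X=g(\pm Y)$, and the odd analytic function $g(Y)-g(-Y)$ either changes sign or vanishes identically.
\end{proof}

\subsection{Energies below the leapfrogging threshold}\label{low}

Fix $h<0$, so that $E>1$ and $\ell<2$. We first describe escape. As $a\to\infty$ in $M_E$ we have $|v|\to E$, so $b$ stays bounded and away from $0$ and $\pm1$. By \eqref{ab}, $|\dot a|$ is then bounded below, while $\dot b$ and $\ddot a$ are $O(|a|^{-3})$. We can therefore fix a large $R$ such that, on $\{|a|\ge R\}$,
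\begin{equation}\label{far}
\frac{d^2}{dt^2}|a|^2\ge\text{const}>0,\qquad |b|<R,\qquad |s_0-1|<\min(1,2-\ell).
\end{equation}
No bounded orbit reaches $|a|=R$. The corresponding statements for $b$ follow from $\cS$. Let
\[
U=\{(a,b)\in M_E:\ \Re a>0,\ \Re b>0,\ |a|<R,\ |b|<R\}.
\]
Let $I$ be the segment from $s_0$ to $s_1$. We have $\Re a=0$ exactly when $u\in(0,1]$, that is, when $1\in I$. Likewise $\Re b=0$ exactly when $-1\in I$. The boundary of $U$ consists of the \emph{$a$-face}, where $\Re a=0$ or $|a|=R$, and the analogous \emph{$b$-face}. The faces are disjoint, by \eqref{far} and $\ell<2$.

In $U$, $a$ and $b$ are principal square roots, so $\ph_1$ is obtained from $\ph_0$ by continuation along $I$. When $y_0>0$ we take $\ph_0\in(0,\pi)$. Then $\ph_1\in(-\pi,0]$ if $I$ meets $\mathbb R\setminus[-1,1]$, and $\ph_1\in(0,2\pi)$ otherwise.

\begin{lemma}\label{trans}
At a point of $\overline U$ where $I$ meets $[1,\infty)$ and $\sin\theta\ne0$, the sign of $\Re\dot a$ is that of $-\sin\theta$.
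\end{lemma}

\begin{proof}
Using $\cC$, we may assume $0<\theta<\pi$. Let $X\ge1$ be the real point of $I$, and let $\beta_c=\arg(1+s_c)$. Then $-\theta<\beta_1\le0\le\beta_0$. The triangle with vertices $-1,X,s_0$ has angle $\theta$ at $X$, and $|s_0-X|<2\le X+1$. Hence $\beta_0\le(\pi-\theta)/2$.

Now $v=-\frac E2e^{i\theta}(1+s_0)$ and $\arg b=(\beta_1-\beta_0)/2$. So $\dot a=-2i\,\overline{bv^2}e^{i\theta}/E$ has argument $-\pi/2-\chi$, where $\chi=\theta+(3\beta_0+\beta_1)/2$. The bounds above give $0<\chi<\pi$, and so $\Re\dot a<0$.
\end{proof}

The flow is thus transverse to $\{\Re a=0\}\cap\overline U$, except where $\sin\theta=0$. There $a$ is imaginary and $b$ is real. Such points form an invariant set, on which $|\Im\dot a|$ is bounded below, so their orbits are unbounded. Together with \eqref{far}, this has two consequences. The point at which an orbit first leaves $U$ depends continuously on the initial point, and is defined on an open set. Also, a complete orbit contained in $\overline U$ lies in $U$.

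We now construct a barrier containing the circle $|s_0|=1$. Inside $U\cap\{y_0>0\}$ define
\[
Q_1=\{x_0\ge0,\ G\ge1,\ \ph_1>0\},\qquad
Q_2=\{I\text{ meets }(1,\infty),\ \ph_0\ge\pi/3\},\qquad Q=Q_1\cup Q_2 .
\]

\begin{lemma}\label{funnel}
An orbit starting in $Q$ stays in $Q$ until it leaves $U$. It leaves in finite time, through the $a$-face.
\end{lemma}

\begin{proof}
We use the fact that $\ph_0\le\pi/3$ implies $\max|s_0\pm1|\ge2$.

\emph{Invariance of $Q_2$.} This set is closed in $U$, since a limit point with $y_0=0$ would have $1\in I$. At a point of $Q_2$ with $\ph_0=\pi/3$ we have $x_0>0$. Otherwise $|s_0-1|\ge2$, and $I$ could not reach $(1,\infty)$. Hence $\ph_0'=-\sinh\sigma_0\cos\frac{\ph_0+\ph_1}2>0$ there. At a point with $y_1=0$ we have $y_1'=x_1\cos\frac{3\ph_0}2$, which is negative if $\ph_0>\pi/3$. If $y_1=0$ and $\ph_0=\pi/3$, then $y_1'=\ph_1'=0$ and $y_1''=-\frac32x_1\ph_0'<0$. So an orbit can leave $Q_2$ only by leaving $U$.

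\emph{Leaving $Q_1$.} On $x_0=0$ we have $G=\sin^2\ph_0$, so $Q_1$ meets $x_0=0$ only at $s_0=i$. There $x_0'=\sqrt2\sin(\ph_1/2)>0$. Elsewhere in $Q_1$, \eqref{G} gives $G'>0$. Thus $G>1$ and $x_0>0$ at later times, and within $U$ the orbit can leave $Q_1$ only through $y_0=0$ or $\ph_1=0$.

The first is impossible. It would require $\ph_0=0$, $x_0>1$ and $0\le\ph_1<\pi$, and then $y_0'=x_0\cos(\ph_1/2)>0$. In the second case $y_1=0$, $|x_1|>1$ and $x_1\cos\frac{3\ph_0}2=y_1'\le0$. If $x_1<-1$, this forces $\ph_0\le\pi/3$, so $\ell>|s_0+1|\ge2$, which is false. Hence $x_1>1$ and $\ph_0\ge\pi/3$, and the orbit is in $Q_2$.

\emph{Exit.} Since $s_0$ is bounded on $Q$, the closure of $Q$ in $M_E$ is compact. An orbit that never leaves would therefore have a compact $\omega$-limit set in $U$. It cannot enter $Q_2$, where $\Re a$ strictly decreases by Lemma~\ref{trans}. If it stays in $Q_1$, then $G$ is a constant greater than $1$ on the limit set. There $x_0>0$, and $\ph_1\equiv0$ by \eqref{G}. Then $y_1'\equiv0$ gives $\ph_0\equiv\pi/3$, whereas \eqref{bip} gives $\ph_0'>0$. So the orbit leaves $U$.

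By Lemma~\ref{trans} and $\cS$, an exit through $\Re b=0$ has $-1\in I$ and $\sin\theta<0$, hence $y_0<0$. An exit through $|b|=R$ has $|s_0+1|<\min(1,2-\ell)$. Neither can occur in $\overline Q$.
\end{proof}

On the upper unit semicircle, $\ph_0=\pi/2$ and $G\ge1$. Hence every point of $U$ with $|s_0|=1$ lies in one of $Q$, $\cS Q$, $\cC Q$, $\cS\cC Q$. Its orbit leaves $U$ in forward time in the first two cases, and in backward time in the other two.

\begin{proof}[Proof of part (i)]
Let $\Lambda$ be the set of points whose complete orbits lie in $U\cap\{|s_0|<1\}$. This region has compact closure, and we have shown that no complete orbit in the closure touches its boundary. So $\Lambda$ is compact and locally maximal. It is hyperbolic by Lemma~\ref{hyp}.

\emph{Step 1: $\Lambda$ is not empty.} Consider the arc $\theta=\pi/2$, $s_0=\xi e^{i\pi/4}$, $-1\le\xi\le1$. On it $I$ is vertical and $|x_0|<1$, so the arc lies in $U$ if $R$ is large. It misses $\cC Q\cup\cS\cC Q$, and its ends lie in $Q$ and $\cS Q$. By Lemma~\ref{funnel} the ends leave through different faces, so some point of the arc never leaves $U$. Its forward orbit cannot meet $Q\cup\cS Q$. Nor can it meet $\cC Q\cup\cS\cC Q$, which is backward invariant in $U$. So it stays in $|s_0|<1$, and its $\omega$-limit set lies in $\Lambda$.

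If $\Lambda$ has positive entropy, we are done. Otherwise, the spectral decomposition theorem~\cite{FH} shows that $\Lambda$ contains finitely many periodic orbits and that each orbit in $\Lambda$ tends to one of them. Let $\mathcal P$ be the finite nonempty set of periodic orbits in $\Lambda\cup\cR_a\Lambda\cup\cR_b\Lambda\cup\cR_a\cR_b\Lambda$. We show that for each $\gamma\in\mathcal P$, the surface $W^u(\gamma)$ crosses the stable manifold of a member of $\mathcal P$. This produces a cycle, and (BW) then finishes the proof. Since $\cC\Lambda=\Lambda$, the four copies of $\Lambda$ are related by time-preserving symmetries. We may therefore assume $\gamma\subset\Lambda$.

\emph{Step 2: the exit curve.} In the local unstable manifold of $\gamma$, take a closed curve that is disjoint from $\gamma$, transverse to the flow, and homotopic to $\gamma$ or to its double. Suppose one of its points never leaves $U$. Its complete orbit then avoids $|s_0|=1$, so it lies in $\Lambda$. By hyperbolicity, $W^u(\gamma)$ meets the stable manifold of a member of $\mathcal P$ transversally along this orbit, as required.

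Otherwise the flow carries the curve to a closed curve $\Gamma\subset W^u(\gamma)$ in a single face, say the $a$-face. By \eqref{rot}, $Z$ has nonzero winding number about $0$ along $\gamma$, and hence along $\Gamma$. Where $|a|=R$ we have $\Re Z>0$. Where $\Re a=0$ we have
\[
\Im Z=\frac{2\Im a\,\Re b}{|a+b|^2},
\]
so $Z$ is real there only if $a=0$, and then $Z=-1$.

Since $Z$ takes a positive real value on $\Gamma$, the curve meets $|a|=R$. Each component of $\Gamma\cap\{|a|<R\}$ therefore has as its closure a compact analytic arc in the section $\Re a=0$, with ends on $|a|=R$. In particular the zeros of $a$ on $\Gamma$ are isolated. Since $Z$ must cross the negative real axis, $\Im a$ changes sign at one of these zeros. Let $\Gamma_0$ be the compact arc through it.

\emph{Step 3: the crossing.} On the section $\Re a=0$, the map $\cR_a$ is the reflection in the curve $a=0$. Also $\cR_a\Gamma_0\subset W^s(\cR_a\gamma)$. Suppose that $\Gamma_0$ and $\cR_a\Gamma_0$ coincide near the chosen zero. By analyticity they coincide up to an end of one of them. The orbit through that end is heteroclinic, hence bounded, and yet it reaches $|a|=R$. This contradicts \eqref{far}. By Lemma~\ref{mirror}, $W^u(\gamma)$ crosses $W^s(\cR_a\gamma)$.
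\end{proof}

\subsection{A hyperbolic orbit throughout the leapfrogging range}\label{block}

From now on $0\le E\le1$, so $\ell\ge2$. We use the system for $(s_0,\theta)$ with principal values. We drop the index $0$ and write $s+1=de^{i\omega}$. By \eqref{rod} and \eqref{s},
\begin{equation}\label{polar}
d'=-\sin(\psi+\omega),\qquad
(\theta+\omega)'=-\frac{\cos(\psi+\omega)}d,\qquad
(\theta+\arg s)'=\frac{y\sin\psi}{|s|^2}.
\end{equation}
For $y>0$, the triangle $-1,1,s$ has angles $\omega$, $\pi-\ph-\omega$ and $\ph$. Hence
\begin{equation}\label{tri}
d=\frac{2\sin(\ph+\omega)}{\sin\ph},\qquad
\operatorname{sign}(d-2)=\operatorname{sign}(\pi-2\ph-\omega).
\end{equation}
We also use the bound $|\ph_1|\le2\arctan(1/|s_1|)$, valid for $|s_1|>1$. All estimates of $\ph_1$ below are trivial when $E=0$.

Let $\rho<2$ be sufficiently close to $2$. The conditions imposed on it below do not depend on $E$. Put
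\[
D=\{s:\ |s+1|\le\rho,\ |s-1|\le\rho,\ |s+i\sqrt3|\ge\sqrt3+\tfrac12\}.
\]
This is a curvilinear triangle that contains $i$ and lies in $y>\frac14$. Its sides are the \emph{right arc} $|s+1|=\rho$, the \emph{left arc} $|s-1|=\rho$, and the \emph{lower arc}, which passes through $i/2$. For $s\in D$ we have $s_1\notin[-1,1]$ for every $\theta$.

\begin{lemma}\label{blk}
Orbits enter $D\times S^1$ through the right arc and the left half of the lower arc. They leave through the left arc and the right half of the lower arc. At the four dividing points they touch it from outside. The maximal invariant set in $D\times S^1$ is a single hyperbolic periodic orbit $\gamma_E$.
\end{lemma}

\begin{proof}
Using the reversor $\cS\cC$, we may assume $x\ge0$. The circle through $\pm1$ with center $i\tan\omega$ lies in the closed disc of radius $d<\ell$ about $s$. So $s_1$ is outside this circle, which means that
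\begin{equation}\label{f1}
|\ph_1+\omega|\le\pi/2 .
\end{equation}
Thus $\psi+\omega$ is within $\pi/4$ of $(3\ph+\omega)/2$. On $d=2$ the latter quantity equals $(3\pi-\omega)/4$. On $D$ we have $\frac18<\omega\le\frac\pi3$. For $\rho$ near $2$ it follows that $0<\psi+\omega<\pi$ on the right arc, so $d'<0$ there.

On the lower arc we use
\[
(|s+i\sqrt3|^2)'=-4x\sin(\psi-\pi/3).
\]
The arc does not enter the circle through $\pm1$ and $i/2$. Hence $\ph\le\pi-2\arctan\frac12<13\pi/18$, and \eqref{f1} gives $\psi<4\pi/3$. By \eqref{f1} again, $\psi>\pi/3$ follows from $3\ph-\omega>7\pi/6$. If $|s|\le1$, this holds because $\ph\ge\pi/2$ and $\omega<\pi/6$. If $|s|>1$, then $y\le\frac12$ gives $\omega<\pi/12$, and \eqref{tri} gives $3\ph-\omega\ge(3\pi-5\omega)/2>7\pi/6$. So the derivative above has the sign of $-x$.

At $s=i/2$ we have $|s_1|\ge\frac32$. Hence $\psi+\omega$ is within $\arctan\frac23$ of $\frac{3\pi}2-\arctan\frac43$, and it lies in $(\pi,2\pi)$. Therefore $x'=dd'>0$, and the tangency is external. At each corner the orbit crosses one side inward and the other outward.

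The maximal invariant set is thus in the interior for all $E\in[0,1]$, and it is hyperbolic by Lemma~\ref{hyp}. By structural stability of isolated hyperbolic sets~\cite{FH}, it suffices to identify it at $E=0$. In that case $s$ obeys a planar system, with the first integral $G$ by \eqref{G}. Its only equilibrium in $y>0$ is $s=i$, where $\theta'=1/\sqrt2$. This point is a saddle of $G$, and it is the only critical point of $G$ in $y>0$. By the Poincar\'e--Bendixson theorem, any other complete orbit in $D$ would produce a closed orbit or a homoclinic loop. Such a curve would enclose an extremum of $G$, which is impossible.
\end{proof}

The orbit $\gamma_E$ and its local stable manifold depend analytically on $E$. In the vortex plane, $\gamma_0$ corresponds to a rigidly rotating rhombus with zero impulse.

\subsection{Construction of a connecting orbit}\label{shoot}

We shoot from the points $s=\xi$, $\theta=0$ with $\xi\ge\xi_-:=\coth\frac32$. These points are fixed by $\cC$. Let
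\[
V=\{s:\ x\ge0,\ y\ge0,\ d\ge\rho,\ \sigma\ge-3\}.
\]
On the part of $V$ where $d\ge2$ we have $2\ph+\omega\le\pi$ and $\ph+2\omega\le\pi$. There $\ph<\pi/2$ and $\frac32\ph+\omega\le\frac{5\pi}6$. We take $\rho$ so close to $2$ that
\begin{equation}\label{V}
\ph<\frac\pi2\ \text{ and }\ \frac32\ph+\omega\le\frac{41\pi}{48}\ \text{ on }V,\qquad 2-\rho<0.04\sin\frac\pi{48}.
\end{equation}

\begin{lemma}\label{leave}
Each of these orbits leaves $V$ in finite time, through $x=0$, $d=\rho$ or $\sigma=-3$. It leaves at its first contact with these curves, and until then $s_1\notin[-1,1]$. For $\xi=12$ and all larger $\xi$, it leaves through $x=0$.
\end{lemma}

\begin{proof}
For small $\tau>0$ we have $y>0$ and $\psi>0$. By \eqref{polar},
\begin{equation}\label{boot}
y>0,\qquad-\arg s<\theta<\pi/4 .
\end{equation}
We work on an interval where $s\in V$ and \eqref{boot} holds, and show that \eqref{boot} cannot fail at its end.

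\emph{Step 1: $|\ph_1|\le\pi/4$, and $0\le\ph_1\le\ph$ when $\theta\le0$.} If $0\le\theta\le\pi/4$, then $x_1\ge\sqrt2$. So $s_1$ is outside the open discs of radius $\sqrt2$ about $\pm i$, and $|\ph_1|\le\pi/4$.

If $\theta\le0$, the direction $e^{-i\theta}$ lies between $1$ and $s$. Then $y_1>0$ and $|s_1|^2\ge|s+2|^2\ge d^2+3>(1+\sqrt2)^2$, so $0\le\ph_1\le\pi/4$. The circle through $\pm1$ and $s$ has an outward normal at $s$ whose scalar products with $1$ and $s$ are $x$ and $(|s|^2+1)/2$. Both are nonnegative, so $s_1$ lies outside this circle and $\ph_1\le\ph$.

\emph{Step 2: monotonicity.} By Step 1 and \eqref{bip}, $\ph'\ge0$. The angle $\ph_1$ can become negative only after a time at which $y_1=0$, $x_1>1$ and $y_1'\le0$. At such a time $\ph\ge\pi/3$. So $\ph_1<0$ implies $\ph\ge\pi/3$, and in all cases
\[
0<\ph\le\psi\le\psi+\omega\le47\pi/48 .
\]
Hence $y$ stays positive and $\theta+\arg s$ increases. After any positive time, $d'$ is bounded above by a negative constant.

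\emph{Step 3: the growth of $\theta$.} Suppose $\theta'>0$, that is, $\beta:=\psi-\pi/2>0$. By Step 1, $\ph=\pi/4+2\eta$ with $0<\eta<\pi/8$ and $\beta\le3\eta$. Also $d<2\sqrt2$ by \eqref{tri}. Assume $d\ge2$ and put $\Delta=\pi-2\ph-\omega\ge0$. Then $\beta+\omega\le\pi/2-\eta-\Delta$, and so
\[
-\frac{d'}{\theta'}=\frac{\cos(\beta+\omega)}{\sin\beta}\ge\frac{\sin(\eta+\Delta)}{3\sin\eta}=\frac{\cos\Delta+\cot\eta\sin\Delta}3 .
\]
By \eqref{tri}, $d/2=\cos\Delta+\cot\ph\sin\Delta$. Moreover
\[
\tan\eta\cot\ph\le\tfrac12\tan2\eta\,\tan(\tfrac\pi4-2\eta)\le\tfrac12\tan^2\tfrac\pi8<\tfrac1{11}.
\]
Therefore $-3d'/\theta'\ge\frac{11}2d-10$. It follows that, while $d$ decreases from a value $d_*$ to $2$, the angle $\theta$ increases by at most
\begin{equation}\label{loss}
\tfrac6{11}\log\big(\tfrac{11}2\min(d_*,2\sqrt2)-10\big).
\end{equation}
This is always less than $0.94$, and it is less than $0.69$ if $d_*\le2.45$. In the shell $\rho\le d\le2$, we have $d'\le-\sin(\pi/48)$ whenever $\theta'>0$. By \eqref{V}, the shell adds less than $0.04$.

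\emph{Step 4: $\theta<0.78<\pi/4$.} Until $\psi+\omega$ first reaches $\pi/2$, \eqref{polar} gives $\theta\le-\omega$. At that moment $\ph_1\le\ph$, so $2\ph+\omega\ge\pi/2$. By \eqref{tri}, $d\le2\tan(\pi/4+\omega/2)$. If $\omega\ge\frac15$ at that moment, then afterwards $\theta<-0.2+0.94+0.04$. If $\omega<\frac15$, then $d<2.45$, and afterwards $\theta<0.69+0.04$.

So \eqref{boot} persists, and by Step 2 the orbit leaves $V$ in finite time.

\emph{Step 5: the exits.} On $d=\rho$ we have $d'<0$, and on $x=0$ we have $x'=dd'<0$. With $\chi=(\ph+\ph_1)/2$ we have $\sigma'=\sin\psi-\cosh\sigma\sin\chi$. If $\ph_1\ge0$, then $\psi\le3\chi$, so $\sin\psi\le3\sin\chi$. If $\ph_1<0$, then $\chi\ge\pi/24$, so $\cosh3\,\sin\chi>1$. Hence $\sigma'<0$ near $\sigma=-3$ for $\tau>0$. In particular, the orbit with $\xi=\xi_-$ leaves at once through $\sigma=-3$.

Finally let $\xi\ge12$. While $|s|\ge10$ we have $\ph\le0.2$, hence $\theta\le0$ and $\psi\le0.4$. Then $(\arg s)'\ge\cos\psi>0.9$ and $|s|'\ge-1$. So the orbit reaches $x=0$ before $\tau=2$.
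\end{proof}

An orbit that reaches the right arc is then governed by Lemma~\ref{blk}. So a shooting orbit can leave $V\cup D$ only through one of two disjoint closed sets:
\begin{itemize}
\item the \emph{upper exit}, made of $V\cap\{x=0\}$ and the left arc;
\item the \emph{lower exit}, made of the right half of the lower arc, the part of $V\cap\{d=\rho\}$ below $D$, and $V\cap\{\sigma=-3\}$.
\end{itemize}
It leaves as soon as it touches either set. Each type of exit is therefore an open condition on $(\xi,E)$. Call $\xi$ \emph{trapped} if its orbit never leaves $V\cup D$. A trapped orbit converges to $\gamma_E$. The trapped pairs $(\xi,E)$ form a compact subset of $(\xi_-,12)\times[0,1]$.

Use $(\xi,\theta)$ as coordinates on the section $y=0$ near a trapped point. The flow carries nearby points into $D\times S^1$, and they stay there forever exactly when they land on the local stable manifold of $\gamma_E$. These points form a regular curve
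\[
\Gamma_E=\{\Phi(\xi,\theta,E)=0\},
\]
with $\Phi$ analytic. For fixed $E$, the non-isolated trapped values thus form an open and closed subset of $[\xi_-,12]$. It is empty, since $\xi_-$ is not trapped. So there are finitely many trapped values.

The values $\xi_-$ and $12$ have different exits. Hence some trapped value has different exits on its two sides. On the other hand, each component of $W^u(\gamma_E)\setminus\gamma_E$ leaves $D\times S^1$ through a single exit, by Lemma~\ref{blk} and connectedness. All points close to $\Gamma_E$ on one side follow one such component, and so they share its exit. We conclude that
\begin{equation}\label{cr}
\text{for every }E\in[0,1],\ \Gamma_E\text{ crosses the axis }\theta=0\text{ at some trapped point.}
\end{equation}

\subsection{Splitting of the separatrices}\label{split}

On the section, $\cC$ acts by $\theta\mapsto-\theta$. Let $F$ be the set of $E\in[0,1]$ for which $\Gamma_E$ coincides with its mirror image near some trapped point.

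\begin{lemma}\label{mel}
The point $0$ is not an accumulation point of $F$.
\end{lemma}

\begin{proof}
On the section, $G=4/(\xi^2-1)$. At $E=0$, $G$ is conserved and equals $1$ on $\gamma_0$. So the only trapped value is $\sqrt5$, and $\Gamma_0=\{\xi=\sqrt5\}$. For small $E$, all trapped points therefore lie on one curve $\xi=g(\theta,E)$.

Along the unperturbed orbit, $\ph$ increases from $0$ to $\pi/2$. With $C=\cos\ph$, the equation $G=1$ gives $-\sinh\sigma=C\sqrt{1+(1+C)^2}/(1+C)$. So the increment $\vartheta(\ph)$ of $\theta$ satisfies
\[
\frac{d\vartheta}{d\ph}=\frac{\cos(3\ph/2)}{\sinh\sigma\cos(\ph/2)}=(\sec\ph-2)\frac{1+C}{\sqrt{1+(1+C)^2}} .
\]
By \eqref{G} and \eqref{small}, $\partial_EG'=-\ph'\sin\theta/(1+C)$ at $E=0$. Along the stable manifold $\partial_EG\to0$ as $\tau\to\infty$, because $\nabla G$ decays exponentially while the variation of the orbit grows at most linearly. Integrating, we obtain Melnikov's formula
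\[
\frac{\partial}{\partial E}\,\frac4{g(\theta,E)^2-1}\bigg|_{E=0}=\int_0^{\pi/2}\frac{\sin(\theta+\vartheta(\ph))}{1+\cos\ph}\,d\ph .
\]
Its $\theta$-derivative at $\theta=0$ is $J=\int_0^{\pi/2}\cos\vartheta\;d\tan(\ph/2)$.

On $[0,\pi/3]$, $\vartheta$ decreases by at most $2\pi/3-\log(2+\sqrt3)<\pi/4$. On $[\pi/3,5\pi/12]$ it increases by at most $\frac\pi{12}(\sec\frac{5\pi}{12}-2)<\pi/4$. Since $\tan(5\pi/24)>\frac34$, we get
\[
J>\frac3{4\sqrt2}-\frac14>0 .
\]
Hence $\partial_\theta g(0,E)\ne0$ for small $E>0$, and such $E$ are not in $F$.
\end{proof}

\begin{proof}[Proof of part (ii)]
We first show that $F$ is finite. Let $E_*$ be an accumulation point of $F$. Take distinct $E_n\to E_*$ in $F$, with trapped values $\xi_n$ near which the curves are symmetric. By compactness, we may assume that $\xi_n$ tends to a value $\xi_*$ that is trapped for $E_*$.

In a fixed neighborhood of $(\xi_*,0)$, each $\Gamma_E$ with $E$ near $E_*$ is a connected analytic graph. The function $\Phi(\xi,-\theta,E_n)$ vanishes on a piece of $\Gamma_{E_n}$, hence on the whole graph. In the limit, $\Gamma_{E_*}$ is symmetric. It is not the axis, because trapped values are isolated. So it is transverse to the axis, and we can write $\Gamma_E$ as $\xi=g(\theta,E)$. The analytic function $g(\theta,E)-g(-\theta,E)$ vanishes identically in $\theta$ for infinitely many $E_n$, so it is zero. Hence a neighborhood of $E_*$ in $[0,1]$ lies in $F$.

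The set of accumulation points of $F$ is thus open and closed in $[0,1]$. By Lemma~\ref{mel} it is empty, and $F$ is finite.

Now let $E\in(0,1]\setminus F$. By \eqref{cr} and Lemma~\ref{mirror}, $W^u(\cC\gamma_E)=\cC W^s(\gamma_E)$ crosses $W^s(\gamma_E)$. The block $D\times S^1$ is invariant under $\cS\cC$, so $\cS\gamma_E=\cC\gamma_E$ by Lemma~\ref{blk}. Applying $\cS$, we find that $W^u(\gamma_E)$ crosses $W^s(\cC\gamma_E)$. By (BW), the energy $h=-\frac12\log E$ is chaotic.
\end{proof}

\section{Conclusions}\label{concl}

We have proved that two equal vortex pairs with nonzero impulse move chaotically on every energy level, apart from at most finitely many levels with $h\ge0$. Below the leapfrogging threshold, chaos is forced by the monotone rotation of the angle between the two like-signed pairs. Above it, chaos comes from a hyperbolic continuation of the rotating rhombus, which exists throughout the leapfrogging range. The existence of chaos therefore does not depend on the instability of the leapfrogging orbit or on its later bifurcations. It also does not end at high energy, although the numerical sections there look regular.

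Some questions remain open. Our argument does not show that the exceptional set is empty, and it gives no bound on its size. We have not shown that our invariant sets lie in the particular layer that borders the leapfrogging envelope of~\cite{WKK}, nor that chaotic motions have positive measure. Finally, formula \eqref{K} holds along every orbit with $ab\ne0$, and it may be useful for a rigorous study of the bifurcation cascade suggested in that work.

\end{document}
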